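\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Fake-flat gauge configurations and a complexity dichotomy for topological quantum field theories in (3+1)D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
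A topological quantum field theory (TQFT) in 3+1 dimensions assigns a number to each closed oriented 4-manifold. We determine the complexity of computing this number from a triangulation, for every semisimple TQFT over the algebraic numbers. The problem is either solvable in polynomial time or $\#P$-hard. To locate the boundary, we write each summand of the theory as a weighted count of fake-flat configurations for a finite crossed module $\Z/2\to G$. The easy theories are those in which each $G$ is abelian and each weight is a quadratic function of the configuration.

We list the easy 4-dimensional Dijkgraaf--Witten theories explicitly. Besides the untwisted abelian theories there is one family of twisted ones, which occurs only at the prime 2 and begins with the group $\Z/2\times\Z/4$. We also obtain dichotomies, in every dimension $n\geq4$, for Dijkgraaf--Witten invariants, for Yetter's invariant, and for the ground state degeneracy of the higher Kitaev model.
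\end{abstract}

\section{Introduction}

The long-distance behaviour of a topological phase of matter is modelled by a TQFT, whose most basic observable is its partition function on a closed space-time. For lattice models this is a sum with exponentially many terms. Sometimes, as for the toric code, linear algebra evaluates the sum quickly. For other theories no fast method is known. One would like to tell, from the theory, which situation holds.

In 2+1D this question has been studied thoroughly. Kuperberg and Samperton \cite{KS} proved that counting homomorphisms from a 3-manifold group to a fixed non-abelian finite simple group is $\#P$-hard. Bridges and Samperton \cite{BS} obtained a dichotomy between polynomial time and $\#P$-hardness for 3-dimensional state sums, using the dichotomy of Cai and Chen \cite{CC} for weighted constraint satisfaction. Galindo \cite{Gal} has carried the 3-dimensional classification further. For groups given by arbitrary finite presentations, Samperton and Wei\ss{} \cite{SW} showed that counting homomorphisms to a fixed finite group is $\#P$-hard whenever that group is non-abelian.

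In 3+1D the standard examples are the Dijkgraaf--Witten theories \cite{DW}, the Crane--Yetter theories \cite{CY}, and Yetter's 2-group theories with their twisted versions \cite{Yet,FMP}. Reutter \cite{Reu} introduced the class of \emph{semisimple} TQFTs, which contains all unitary theories and all once-extended theories. Since every finite presentation is realised by a 4-manifold, the result of \cite{SW} covers untwisted Dijkgraaf--Witten theories. To our knowledge the general case has remained open, even for twisted Dijkgraaf--Witten theories. Taking products with a circle does not reduce it to 2+1D: some theories are easy on every $N\times S^1$ and hard on general 4-manifolds (Ex.~\ref{circle}).

In this paper we settle the problem for all semisimple (3+1)D TQFTs over $\Qb$. Each is computable in polynomial time or is $\#P$-hard, according to the criterion of Thm.~\ref{main}. One might expect that only abelian gauge theories without a twist are easy. This is false, and Prop.~\ref{list} lists the exceptions among Dijkgraaf--Witten theories. All our results concern exact evaluation.

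\subsection{Fake-flat configurations and counting problems}

Fake-flat configurations appear in the higher lattice gauge theory of Bullivant, Cal\c{c}ada, K\'ad\'ar, Faria Martins and Martin \cite{BCKMM}. They label the edges and plaquettes of a cell decomposition by elements of a finite crossed module, subject to a fake-flatness condition. By a freeness argument, such labellings are the same as maps out of a fundamental crossed module. Thus a local counting problem computes a topological invariant, and any convenient cell decomposition may be used.

We pass between invariants and counting problems in both directions, with configurations that can be described in this language using the crossed module $\pi_1(SO)\to\pi_1(\Fr M)$ of the frame bundle of a manifold $M$. In one direction we start from an abstract TQFT and produce a finite set of edge labels. We then show that the partition function is a sum over labellings, in which all terms that fail fake-flatness vanish. In the other direction we start from a counting problem and build a manifold whose fake-flat configurations encode it.

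The first direction is a tool, and its conclusion is expected. Lan, Kong and Wen \cite{LKW} and Lan and Wen \cite{LW} argued that (3+1)D topological orders are finite gauge theories, possibly with fermions, and Johnson-Freyd \cite{JF} gave a higher-categorical treatment. We need a formula for the numerical invariants, so we include a direct proof. It uses the theorems of Reutter \cite{Reu} and Kreck \cite{Kre}, and adapts the connection algebras of Freedman, Lov\'asz and Schrijver \cite{FLS} together with Schrijver's use of rank growth \cite{Sch}. The resulting sums are generalised Dijkgraaf--Witten invariants in the sense of \cite{RSP}.

From complexity theory we use the hardness theorem of Bulatov and Grohe \cite{BG} and the evaluation of Gauss sums by Cai, Chen and Lu \cite{CCL}. The principle that quadratic phases mark the limit of tractability is also familiar from \cite{CCL}.

\subsubsection*{Overview of the paper}

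In Section \ref{prelim} we fix conventions and state the results that we quote. In Section \ref{config} we write a semisimple TQFT in terms of fake-flat configurations. In Section \ref{hard} we prove hardness when the gauge group is non-abelian or the weight is not quadratic. In Section \ref{easy} we show that a quadratic weight is determined by the signature and an ordinary cohomology class, which gives the algorithm. In Section \ref{dich} we assemble the dichotomy and apply it to the theories of Dijkgraaf--Witten and Yetter.

\section{Preliminaries on crossed modules, bordism and counting problems}\label{prelim}

Manifolds are smooth, compact and oriented. We write $\chi$ for the Euler characteristic and $\sigma$ for the signature.

\subsection{Marked groups and fake-flat configurations}

\begin{definition}[Marked group]
A \emph{marked group} is a finitely presented group $\Gamma$ with a central element $\eps$ such that $\eps^2=1$. We allow $\eps=1$. Equivalently, it is a crossed module $\Z/2\to\Gamma$. We write $\Hom(\Gamma,\Delta)$ for the set of \emph{morphisms}, meaning homomorphisms that preserve $\eps$.
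\end{definition}

The free marked group $F_r$ is the product of the free group on $x_1,\dots,x_r$ with $\langle\eps\rangle=\Z/2$. Pushouts of marked groups are ordinary pushouts of groups. The pushout over $F_0$ is denoted $\Gamma\sqcup\Delta$.

\begin{example}[The marked group of a manifold]
Let $M$ be connected, and let $\Fr M$ be its stable oriented frame bundle. Put $\Gamma(M)=\pi_1(\Fr M)$, marked by the generator of $\pi_1(SO)$. Then $\Gamma(M)/\eps=\pi_1(M)$, and $\eps\neq1$ exactly when the universal cover of $M$ is spin.
\end{example}

\begin{remark}[Fake-flatness]\label{fake}
Give $M$ a cell decomposition with one vertex, and frame it over the 1-skeleton. Each plaquette $P$ then has an obstruction $w_P\in\Z/2$ to extending the framing. As a marked group, $\Gamma(M)$ is generated by the edges, with one relation $\partial P=\eps^{w_P}$ for each plaquette. So an element of $\Hom(\Gamma(M),G)$ is a labelling of the edges by $G$ with holonomy $\eps^{w_P}$ around each $P$. In the language of \cite{BCKMM}, it is a fake-flat 2-gauge configuration for $\Z/2\to G$ whose plaquette labels are the $w_P$.
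\end{remark}

\subsection{Bordism groups and gauge data}

A \emph{$\Gamma$-structure} on $M$ is a principal $\Gamma$-bundle over $\Fr M$ with monodromy $\eps$ along the non-trivial loop of each fibre. Equivalently, it is a lift of the stable structure group from $SO$ to $\Sigma=(\mathrm{Spin}\times\Gamma)/\langle(-1,\eps)\rangle$. Let $\Omega_n(\Gamma)$ be the bordism group of closed $n$-manifolds with $\Gamma$-structure. If $\eps=1$, this is $\Omega_n^{SO}(B\Gamma)$.

For connected $M$, the groupoid of $\Gamma$-structures is equivalent to the action groupoid of $\Gamma$ acting on $\Hom(\Gamma(M),\Gamma)$ by conjugation. The map $M\to B\Sigma$ given by $f\colon\Gamma(M)\to\Gamma$ is 2-connected exactly when $f$ is an isomorphism. In that case we call $M$ a \emph{model} of $(\Gamma,c)$, where $c=[M,f]$. Models are Kreck's normal 1-smoothings; tangential and normal structures agree here, since only $w_2$ is involved.

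\begin{Theorem}[Kreck \cite{Kre}]\label{kreck}
If $n\geq4$ and $c\in\Omega_n(\Gamma)$, then $(\Gamma,c)$ has a model. If $n=4$, any two models become orientation-preservingly diffeomorphic after connected sums with suitable numbers of copies of $S^2\times S^2$.
\end{Theorem}

\begin{definition}[Gauge datum]
A \emph{4-dimensional gauge datum} $(G,\alpha)$ consists of a finite marked group $G$ and a homomorphism $\alpha\colon\Omega_4(G)\to\Qb^\times$. For any $n\geq4$, a \emph{Dijkgraaf--Witten datum} has $\eps=1$ and $\alpha(M,f)=\langle f^*\omega,[M]\rangle$, where $\omega\in H^n(G;\Qb^\times)$. For $n>4$, ``gauge datum'' will mean Dijkgraaf--Witten datum. For closed connected $M$ put
\[
Z_{G,\alpha}(M)=\frac1{|G|}\sum_{f\in\Hom(\Gamma(M),G)}\alpha(M,f).
\]
\end{definition}

If $G$ is abelian we write it additively. Then $\Hom(\Gamma(M),G)$ is either empty or a torsor over $H^1(M;G)$.

\begin{definition}[Quadratic gauge datum]\label{quad}
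For abelian $G$ and $a,b\in H^1(M;G)$, the \emph{second difference} of $\alpha$ is
\[
D(f;a,b)=\frac{\alpha(M,f+a+b)\,\alpha(M,f)}{\alpha(M,f+a)\,\alpha(M,f+b)} .
\]
The datum $(G,\alpha)$ is \emph{quadratic} if $G$ is abelian and, on every closed connected $M$, the number $D(f;a,b)$ does not depend on $f$. In other words, all third differences of $\alpha$ are trivial.
\end{definition}

\begin{remark}\label{roots}
Each $D(f;a,b)$ is a root of unity. For Dijkgraaf--Witten data this holds because $\omega$ has finite order. For $n=4$, it holds because $D(f;a,b)$ is the value of $\alpha$ on a class of signature zero, and $\sigma\colon\Omega_4(G)\otimes\Q\to\Q$ is an isomorphism for finite $G$.
\end{remark}

\subsection{Joining manifolds along tubes}

Let $n\geq4$. Let $U_r=U'\times[-1,1]\subset\R^n$, where $U'\subset\R^{n-1}$ is a ball with $r$ 1-handles. Let $\rho$ be the reflection in the last coordinate. The standard framing gives $\Gamma(U_r)=F_r$.

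Every morphism $F_r\to\Gamma(M)$ is induced by an orientation-preserving embedding of $U_r$: embed a wedge of circles, and choose suitably between the two framings of each circle. By general position, finitely many such embeddings can be made disjoint.

Let $M_1,\dots,M_J$ be closed connected $n$-manifolds. A \emph{tube} is a pair of morphisms $u\colon F_r\to\Gamma(M_j)$ and $u'\colon F_r\to\Gamma(M_{j'})$. Take finitely many tubes which connect all the $M_j$. Realise their ends by disjoint embeddings, remove the interiors, and glue the two boundaries of each tube by $\rho$. Call the resulting closed manifold $M'$.

\begin{lemma}\label{tubes}
(i) If $J=2$ and there is one tube, then $\Gamma(M')$ is the pushout of $u$ and $u'$. Moreover $[M',\id]$ is the sum of the images of $[M_1,\id]$ and $[M_2,\id]$.

(ii) In general, for every gauge datum,
\[
Z_{G,\alpha}(M')=|G|^{-J}\sum_{f_1,\dots,f_J}\ \prod_j\alpha(M_j,f_j)\prod_{\rm tubes}\#\{g\in G: g(f_ju)g^{-1}=f_{j'}u'\},
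\]
where $f_j$ runs over $\Hom(\Gamma(M_j),G)$.
\end{lemma}

\begin{proof}
For each tube, attach $U_r\times[0,1]$ by its two ends to the top of $\bigsqcup_jM_j\times[0,1]$. This gives a bordism $W$ from $\bigsqcup_jM_j$ to $M'$, with handles of index 1 and 2. Seen from $M'$, the handles have index at least $n-1\geq3$. Hence $\Gamma(M')=\Gamma(W)$, and every structure on $M'$ extends uniquely over $W$. Its bordism class is therefore the sum of the classes of its restrictions to the $M_j$. Part (i) now follows from van Kampen's theorem for $\Fr W$.

A $G$-structure on $W$ consists of a structure on each $M_j$ and an isomorphism over each tube. So these structures form the action groupoid of $G^J$ on the tuples $\big((f_j),(g_{\rm tube})\big)$ counted in (ii). Both sides of (ii) equal the sum of $\alpha/|\mathrm{Aut}|$ over the isomorphism classes of this groupoid.
\end{proof}

\subsection{Counting problems}

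\emph{Evaluating} an invariant of closed $n$-manifolds means computing it exactly, as an algebraic number, from an oriented simplicial complex which is promised to be a smooth triangulation. The invariant is fixed, and reductions are polynomial-time Turing reductions. In dimension 4 the triangulation determines the smooth structure. In higher dimensions we only consider homotopy invariants. All our invariants are multiplicative under disjoint union, so we may assume that inputs are connected.

For a symmetric matrix $A$ indexed by a finite set $I$, and a finite multigraph $X$, put
\[
Z_A(X)=\sum_{x\colon V(X)\to I}\ \prod_{vw\in E(X)}A(x_v,x_w).
\]

\begin{Theorem}[Bulatov--Grohe \cite{BG}]\label{bg}
Let $A$ be a symmetric matrix of non-negative integers whose support graph is connected and not bipartite. If $A$ has rank at least 2, then computing $Z_A$ is $\#P$-hard.
\end{Theorem}

We use the following special case:
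\begin{equation}\label{row}
\text{if $A$ has a constant positive row and is not constant, then $Z_A$ is $\#P$-hard.}
\end{equation}
Indeed, the index of that row is adjacent to every index, including itself, and a symmetric matrix of rank one with such a row is constant. It suffices to consider connected graphs with at least one edge. For these, adding zero rows and columns to $A$ does not change $Z_A$.

\begin{lemma}[Gauss sums]\label{gauss}
Fix $N$. Let $H$ be a finite abelian group of exponent dividing $N$, given with its order and with generators $h_1,\dots,h_k$. Let $\varphi$ be a polynomial-time computable function from $H$ to the $N$-th roots of unity, with trivial third differences. Then $\sum_{h\in H}\varphi(h)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
By Newton's interpolation formula, $\varphi(\sum x_jh_j)=\exp(2\pi iQ(x)/N)$, where $Q$ is an integer combination of $1$, $x_j$, $x_jx_l$ and $\binom{x_j}2$. Its coefficients are found from $O(k^2)$ values of $\varphi$. Thus $2Q$ is an integer polynomial of degree at most 2, and
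\[
\sum_h\varphi(h)=\frac{|H|}{(2N)^k}\sum_{x\in(\Z/2N)^k}\exp\Big(\frac{2\pi i\cdot2Q(x)}{2N}\Big).
\]
Exponential sums of quadratic polynomials modulo a fixed prime power are computable in polynomial time \cite[\S12]{CCL}. The Chinese remainder theorem reduces our sum to that case.
\end{proof}

\section{Fake-flat configurations for a semisimple TQFT}\label{config}

\subsection{Semisimple TQFTs}

A \emph{TQFT} is a symmetric monoidal functor $Z$ from the oriented 4-dimensional bordism category to vector spaces over $\Qb$. The 4-dimensional pair of pants makes $Z(S^3)$ an algebra. The product of the 3-dimensional pair of pants with $S^1$ makes $Z(S^2\times S^1)$ an algebra. The TQFT is \emph{semisimple} if both algebras are semisimple.

\begin{Theorem}[Reutter \cite{Reu}]\label{reutter}
Let $Z$ be semisimple. There are finitely many TQFTs $Z_i$, with $\dim Z_i(S^3)=1$ and $Z_i(S^2\times S^2)\neq0$, such that $Z(M)=\sum_iZ_i(M)$ for all closed connected $M$.
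\end{Theorem}

For the rest of this section, $Z$ is one of these summands. The unit and counit of the Frobenius algebra $Z(S^3)$ are non-zero. Hence $Z(S^4)\neq0$ and $Z(M\#N)Z(S^4)=Z(M)Z(N)$. Choose $\lambda$ with $\lambda^2=Z(S^2\times S^2)/Z(S^4)$, and put
\[
z(M)=\lambda^{2-\chi(M)}Z(M)/Z(S^4).
\]
Then $z$ is multiplicative under connected sum, and $z(S^4)=z(S^2\times S^2)=1$. By Thm.~\ref{kreck} we may define $z(\Gamma,c)$ to be the value of $z$ on any model of $(\Gamma,c)$. Lem.~\ref{tubes}(i), with $r=0$, gives
\begin{equation}\label{mult}
z(\Gamma\sqcup\Gamma',c+c')=z(\Gamma,c)\,z(\Gamma',c').
\end{equation}

\subsection{The algebras $\A(\Gamma)$}

\begin{definition}[The algebra $\A(\Gamma)$]
Fix a marked group $\Gamma$. Consider isomorphism classes of pairs $(\Gamma\to\Delta,c)$, where $\Gamma\to\Delta$ is a morphism and $c\in\Omega_4(\Delta)$. Multiply two pairs by taking the pushout over $\Gamma$ and adding the images of the bordism classes. This gives a commutative monoid. On its monoid algebra over $\Qb$, extend $(\Gamma\to\Delta,c)\mapsto z(\Delta,c)$ to a linear form $z$. Let $\A(\Gamma)$ be the quotient by the ideal $\{a: z(ab)=0\text{ for all }b\}$.
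\end{definition}

A morphism $\phi\colon\Gamma\to\Gamma'$ induces an algebra map $\phi_*$, by pushout, and a linear map $\phi^*$ in the other direction, by precomposition. On pairs we have
\begin{equation}\label{proj}
\phi^*(\phi_*a\cdot b)=a\cdot\phi^*b,\qquad z(\phi^*b)=z(b).
\end{equation}
Hence both maps descend to the quotients. If $\phi$ is onto, then $\phi_*\phi^*=\id$.

For $\gamma,\gamma'\in\Gamma$, let $[\gamma=\gamma']\in\A(\Gamma)$ be the quotient of $\Gamma$ by that relation, with zero bordism class. It is an idempotent, and a product of such idempotents imposes all their relations.

\begin{lemma}\label{growth}
There is a constant $K$ with $\dim\A(F_r)\leq K^{r+1}$ for all $r$.
\end{lemma}

\begin{proof}
Represent a pair $a=(F_r\to\Delta,c)$ by a model of $(\Delta,c)$ with the interior of $U_r$ removed. By Lem.~\ref{tubes}(i), $z(ab)$ is the value of $z$ on the union of the manifolds representing $a$ and $b$. The Euler characteristic is additive for this union. So $z(ab)$ is the pairing of a vector in $Z(N_r)$, depending on $a$, with a covector depending on $b$. Here $N_r=\partial U_r=\#_r(S^1\times S^2)$. Therefore
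\[
\dim\A(F_r)\leq\dim Z(N_r)=Z(N_r\times S^1).
\]
Cut $N_r$ along 2-spheres into two balls and $r$ copies of a twice-punctured $S^1\times S^2$. Multiplying by $S^1$ shows that $Z(N_r\times S^1)$ is a fixed matrix coefficient of the $r$-th power of a fixed operator on $Z(S^2\times S^1)$. It thus grows at most exponentially.
\end{proof}

\subsection{The gauge group and the fake-flatness condition}

\begin{proposition}\label{present}
There is a gauge datum $(G,\alpha)$ such that $Z(M)=\lambda^{\chi(M)}Z_{G,\alpha}(M)$ for every closed connected 4-manifold $M$.
\end{proposition}

\begin{proof}
\textbf{The labels.} Put $d_k=\prod_{i<j\leq k}(1-[x_i=x_j])\in\A(F_k)$. We have $d_1=1\neq0$, because $z([x_1=1])=z(S^4)=1$.

Suppose $d_k\neq0$, and let $r\geq k$. Each function $s\colon\{k+1,\dots,r\}\to\{1,\dots,k\}$ gives an idempotent $d_k\prod_{j>k}[x_j=x_{s(j)}]$ of $\A(F_r)$. These idempotents are pairwise orthogonal. Each is non-zero, since the retraction $F_r\to F_k$ determined by $s$ sends it to $d_k$. By Lem.~\ref{growth}, $k^{r-k}\leq K^{r+1}$ for all $r$, so $k\leq K$.

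Let $t$ be the largest integer with $d_t\neq0$. Take elements $g_1,\dots,g_t,\gamma$ of any marked group, and let $d(g)$ be the image of $d_t$ under $x_i\mapsto g_i$. Since $d_{t+1}=0$, we have $d(g)\prod_i(1-[\gamma=g_i])=0$. Also $d(g)[\gamma=g_i][\gamma=g_j]=0$ for $i\neq j$. Expanding the product gives
\begin{equation}\label{labels}
d(g)=\sum_{i=1}^td(g)\,[\gamma=g_i].
\end{equation}

\textbf{The group.} Apply \eqref{labels} in $F_t$ with $g_i=x_i$, taking for $\gamma$ in turn $\eps$ and each product $x_ix_j$. This expands $d_t$ as a finite sum. Choose a non-zero term. It has the form $d_t\cdot q^*(1)$, where $q\colon F_t\to G$ is a quotient in which $\eps$ and each $x_ix_j$ is equated with some $x_l$. The images of the $x_i$ generate $G$, and they form a finite set closed under multiplication. So they exhaust $G$. They are distinct, since otherwise $d_t\cdot q^*(1)=0$.

Put $d=q_*d_t\in\A(G)$. By \eqref{proj}, $q^*d=d_t\cdot q^*(1)\neq0$, so $d$ is a non-zero idempotent. The algebra $\A(G)$ is a quotient of $\A(F_t)$, hence finite-dimensional. So there is an algebra map $\psi\colon\A(G)\to\Qb$ with $\psi(d)=1$. Define
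\[
\alpha(c)=\psi(\id\colon G\to G,\,c).
\]
This is a homomorphism $\Omega_4(G)\to\Qb^\times$.

\textbf{Fake-flatness.} Let $\Gamma$ be a marked group and $c\in\Omega_4(\Gamma)$. Choose a finite presentation of $\Gamma$ as a marked group, with generators $\gamma_1,\dots,\gamma_k$. Let $j\colon G\to G\sqcup\Gamma$ be the canonical morphism. In $\A(G\sqcup\Gamma)$, expand $j_*d$ by applying \eqref{labels} to each $\gamma_l$. Multiply by $(\id,c)$ and apply $j^*$. By \eqref{proj} we obtain
\[
d\cdot(G\to G\sqcup\Gamma,\,c)=\sum_{h\in G^k}d\cdot(G\to G/N_h,\,c_h).
\]
Here $N_h$ is normally generated by the values of the relators of $\Gamma$ under the labelling $\gamma_l\mapsto h_l$, and $c_h$ is the image of $c$.

By \eqref{mult}, the left-hand side equals $z(\Gamma,c)\,d$ in $\A(G)$. If $N_h$ contains some $g\neq1$, the term indexed by $h$ is a multiple of $d\cdot[g=1]=0$. The remaining labellings are exactly the morphisms $\Gamma\to G$; for the presentation of Rem.~\ref{fake}, they are the fake-flat ones. Applying $\psi$ gives
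\[
z(\Gamma,c)=\sum_{f\in\Hom(\Gamma,G)}\alpha(f_*c).
\]
Hence $Z(M)$ is a constant multiple of $\lambda^{\chi(M)}Z_{G,\alpha}(M)$. Finally, $Z(S^1\times S^3)=\dim Z(S^3)=1$. Also $Z_{G,\alpha}(S^1\times S^3)=1$, since all $|G|$ configurations extend over $S^1\times D^4$. So the constant is 1.
\end{proof}

\section{Hard gauge data}\label{hard}

Throughout this section we fix a gauge datum $(G,\alpha)$ of dimension $n\geq4$.

\subsection{From graphs to manifolds}

\begin{definition}[Edge piece]
An \emph{edge piece} consists of a marked group $\Delta$, a class $c\in\Omega_n(\Delta)$ and two morphisms $u,v\colon F_r\to\Delta$. Its matrix is indexed by $G^r=\Hom(F_r,G)$, and has entries
\[
A(x,y)=\sum_{f\in\Hom(\Delta,G)}\alpha(f_*c)\cdot\#\{g:g(fu)g^{-1}=x\}\cdot\#\{h:h(fv)h^{-1}=y\}.
\]
\end{definition}

\begin{lemma}\label{reduce}
Fix an edge piece whose matrix $A$ is symmetric. From a connected multigraph $X$ one can construct, in polynomial time, a triangulated closed $n$-manifold $M_X$ with
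\[
Z_{G,\alpha}(M_X)=|G|^{-|V(X)|-|E(X)|}\,Z_A(X).
\]
\end{lemma}

\begin{proof}
For each edge take a copy of a fixed model of $(\Delta,c)$, with tube ends $u$ and $v$. For a vertex of degree $k$ take $k$ copies of a fixed model of $(F_r,0)$. Join these copies in a chain by tubes, and join each copy to one incident edge end. All tube ends on the vertex copies are the identity of $F_r$. Let $M_X$ be the resulting manifold.

Apply Lem.~\ref{tubes}(ii). Along the chain at a vertex, the labels in $G^r$ are conjugate to the label $x$ of the first copy. The matrix $A$ is invariant under conjugating either argument. So the chain contributes $|G|^{-k}|G|^{k-1}\sum_x$. Each edge contributes $|G|^{-1}A(x,y)$. This proves the formula.

Each piece has at most three tube ends, so only finitely many manifolds with boundary are used. Triangulate them once, with collars, extending a fixed $\rho$-invariant triangulation of $\partial U_r$. Gluing copies of these triangulations gives $M_X$ in polynomial time.
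\end{proof}

\subsection{The non-abelian case and the non-quadratic case}

\begin{Theorem}\label{hardthm}
If $(G,\alpha)$ is not quadratic, then evaluating $Z_{G,\alpha}$ is $\#P$-hard.
\end{Theorem}

\begin{proof}
By Lem.~\ref{reduce}, it suffices to find an edge piece whose matrix satisfies \eqref{row} after its zero rows and columns are deleted.

\textbf{First case: $G$ is not abelian.} Take $\Delta=\Z^2\times\langle\eps\rangle$ with $\eps\neq1$, take $c=0$ and $r=1$, and let $u,v$ pick out the two generators of $\Z^2$. Then
\[
A(x,y)=\#\{(g,h)\in G^2:\ g^{-1}xg\text{ commutes with }h^{-1}yh\}.
\]
The row $x=1$ is constant, equal to $|G|^2$. If $xy\neq yx$, then $A(x,y)<|G|^2$.

\textbf{Second case: $G$ is abelian.} Choose $M$ on which some $D(f;a,b)$ depends on $f$. Put $\Gamma=\Gamma(M)$, $T=\Hom(\Gamma,G)$ and $P=H_1(M;\Z)$. Write $\gamma\mapsto\bar\gamma$ for the natural map $\Gamma\to P$. By Rem.~\ref{roots}, there is an $N\geq3$ such that all the $D(f;a,b)$ on $M$ are $N$-th roots of unity.

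Let $k$ run over the integers in $[1,N]$ prime to $N$. Take a copy $\Gamma_k$ of $\Gamma$ for each $k$, and put
\[
\Delta=\Big(\bigsqcup_k\Gamma_k\Big)\times P\times P,
\]
marked in the first factor. As $G$ is abelian, a morphism $\Delta\to G$ is a tuple $((f_k),a,b)$, with $f_k\in T$ and $a,b\in H^1(M;G)$. For $i,j\in\{0,1\}$, define $s_{kij}\colon\Gamma\to\Delta$ by $\gamma\mapsto(\gamma_k,i\bar\gamma,j\bar\gamma)$, where $\gamma_k$ is the copy of $\gamma$ in $\Gamma_k$. Set
\[
c=\sum_k\sum_{i,j}(-1)^{i+j}\,k\,[M,s_{kij}].
\]
The tuple $((f_k),a,b)$ then has weight $\prod_kD(f_k;a,b)^k$.

Let $u$ and $v$ pick out the same $r$ generators in the first and second copies of $P$. These generators embed $H^1(M;G)$ in $G^r$. The matrix $A$ vanishes outside $H^1(M;G)\times H^1(M;G)$, and there it equals
\[
A(a,b)=|G|^2\prod_k\sum_{f\in T}D(f;a,b)^k .
\]
The product is the norm of an algebraic integer in the totally complex field $\Q(e^{2\pi i/N})$. So it is a non-negative integer. It is symmetric in $a$ and $b$.

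Each factor has modulus at most $|T|$. For $a=0$ each factor equals $|T|$, so that row is constant and positive. If $D(f;a,b)$ depends on $f$, the factor with $k=1$ has modulus less than $|T|$. Hence $A$ is not constant.
\end{proof}

\section{Quadratic gauge data}\label{easy}

For a quadratic datum, $Z_{G,\alpha}(M)$ is a Gauss sum. To evaluate it we must be able to compute its individual terms from a triangulation. When $\eps\neq1$ this is not immediate, because $\alpha$ is an invariant of twisted spin bordism. We will show that a quadratic $\alpha$ is given by a cohomological formula.

\subsection{Algebraic topology preliminaries for cyclic groups}

We use the standard chain complex of $B\Z/r$; see \cite[\S V.5]{Bro}. It has one generator $e_k$ in each degree, with $\partial e_{2k}=re_{2k-1}$ and $\partial e_{2k+1}=0$. Addition in $\Z/r$ induces a chain-level product with $e_1e_1=0$ and $e_1e_2=e_2e_1=e_3$. The class $e_3$ is represented by a lens space $L_r$. For even $r$, the quotient $\Z/r\to\Z/(r/2)$ sends $e_1$ to $e_1$ and $e_3$ to $2e_3$.

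For a marked group $C$, let $E$ be the Thom spectrum of $C$-structures. Thus $E_n=\Omega_n(C)$, and $\Omega_n(C\times P)=E_n(BP)$ when the marking lies in $C$. We write $\tilde E_n$ for reduced homology.

\begin{lemma}\label{cyclic}
Let $C$ be a cyclic 2-group of order $r=2m$, marked by its element of order 2.
\begin{enumerate}
\item The group $E_1$ has order $r$, and $\sigma\colon E_4\to\Z$ is injective.
\item If $r=2$, then $\tilde E_4(B\Z/s)=0$ for all $s$.
\item If $r\geq4$, then $E_2=0$, and $E_3\to H_3(\Z/m)$ is injective with image $2H_3(\Z/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the James spectral sequence \cite{Tei}. For a marked group $\Gamma$ with $\eps\neq1$, quotient $\pi=\Gamma/\eps$ and extension class $w\in H^2(\pi;\Z/2)$, it reads
\[
H_p(\pi;\Omega_q^{\rm Spin})\Longrightarrow\Omega_{p+q}(\Gamma).
\]
The coefficients for $q=0,\dots,4$ are $\Z,\Z/2,\Z/2,0,\Z$. In the degrees used here, the second-page differential from row 1 to row 2 is dual to $Sq^2+w\cup(-)$. The one from row 0 to row 1 is reduction mod 2 followed by the same map. For cyclic $\pi$ of even order, let $x$ and $y$ generate $H^1(\pi;\Z/2)$ and $H^2(\pi;\Z/2)$. Recall that the integral homology of $\pi$ vanishes in positive even degrees.

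Let $r=2$. Item 1 is classical, and item 2 is clear for odd $s$. For even $s$, take $\pi=\Z/s$ and $w=0$. Since $Sq^2y=y^2$ and $Sq^2(xy)=xy^2$, the terms in positions $(2,2)$ and $(3,1)$ are hit. This proves item 2.

Let $r\geq4$, so that $\pi=\Z/m$ and $w=y$. The operation sends $1$ to $y$ and $x$ to $xy$. Hence the differentials
\[
(2,1)\to(0,2),\qquad(3,1)\to(1,2),\qquad(3,0)\to(1,1)
\]
are non-zero. This gives item 3 and $|E_1|=r$. It also shows that the K3 surface, of signature $-16$, generates a subgroup of index at most 2 in $E_4$.

The elliptic surface $E(1)_{m,m}$ has fundamental group $\Z/m$ and signature $-8$. Its universal cover is $E(m)$, which is spin because $m$ is even; see \cite{GS}. The surface itself is not spin, by Rokhlin's theorem, so its marked group is $C$. Thus $\sigma$ takes the value $-8$ on $E_4$. Together with the index bound, this makes $\sigma$ injective.
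\end{proof}

\subsection{A cohomological formula for quadratic weights}

Fix a quadratic 4-dimensional datum $(G,\alpha)$. An element of order 2 in a finite abelian group lies in a cyclic direct summand. So we can write
\[
G=C\times P_1\times\dots\times P_k,
\]
where the $P_i$ are cyclic of prime power order, and $C$ is a cyclic 2-group containing $\eps$. If $\eps=1$ we take $C$ trivial. Let $E$ be the Thom spectrum of $C$-structures.

For $S\subset\{1,\dots,k\}$, put $Y_S=\bigwedge_{i\in S}BP_i$, with $Y_\empty=S^0$ when $S$ is empty. The stable splitting of a product gives decompositions
\begin{equation}\label{split}
\Omega_4(G)=\bigoplus_S\tilde E_4(Y_S),\qquad
H_4(G/\eps)=\bigoplus_S\tilde H_4\big(B(C/\eps)_+\wedge Y_S\big).
\end{equation}
The fundamental class map respects them. Write a configuration as $f=f_0+\sum_ia_i$, with $f_0$ a $C$-structure and $a_i\in H^1(M;P_i)$. The $S$-component of $[M,f]$ is
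\[
\sum_{S'\subset S}(-1)^{|S\setminus S'|}\Big[M,\ f_0+\sum_{i\in S'}a_i\Big].
\]
So the restriction $\alpha_S$ of $\alpha$ to $\tilde E_4(Y_S)$ is a difference of order $|S|$. In particular, $\alpha_S=1$ when $|S|\geq3$.

More generally, let $P=\Z/r$ and $P'=\Z/s$ be any cyclic subgroups of $G$. The numbers $D(f_0;a,b)$, with $a\in H^1(M;P)$ and $b\in H^1(M;P')$, define a homomorphism
\[
\beta\colon\tilde E_4(BP\wedge BP')\to\Qb^\times .
\]
By the K\"unneth formula, $H_4(BP\wedge BP')$ is the direct sum of two cyclic groups of order $g=\gcd(r,s)$, generated by $e_3\otimes e_1$ and $e_1\otimes e_3$. These classes are represented by the spin manifolds $L_r\times S^1$ and $S^1\times L_s$.

\begin{lemma}[Second differences]\label{second}
The map $\beta$ factors through $H_4(BP\wedge BP')$. Moreover $\beta(e_3\otimes e_1)=\pm1$, and the value $-1$ can occur only if both $g$ and $s/g$ are even. The same holds for $e_1\otimes e_3$, with $r$ and $s$ exchanged.
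\end{lemma}

\begin{proof}
Put $Y=BP\wedge BP'$, a simply connected space. Let $E'$ be the fibre of $E\to H\Z$. The kernel of $\tilde E_4(Y)\to H_4(Y)$ is the image of $\tilde E'_4(Y)$.

Addition and projection $C\times C\to C$ induce two maps $E\wedge BC_+\to E$. Their difference defines $\delta\colon E\wedge BC\to E$, which records the effect of shifting a $C$-structure by a cohomology class. Its source is connected, so it lifts to $E'$.

Circles and surfaces have bounding spin structures, and every $C$-structure on them is a shift of such a structure. Hence $\delta$ is onto on $\pi_1$ and $\pi_2$. It is bijective on $\pi_1$, since both groups have order $|C|$ (Lem.~\ref{cyclic}). For trivial $C$, all these groups vanish. So the cofibre of $E\wedge BC\to E'$ is 2-connected, and its smash product with $Y$ is 4-connected. Therefore $\tilde E_4(BC\wedge Y)\to\tilde E'_4(Y)$ is onto. But $\beta\circ\delta$ is a third difference of $\alpha$, and so is trivial. This proves the factorisation.

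Next let $Y'=BP\wedge BP\wedge BP'$, and let $\mu\colon Y'\to Y$ be the stable map induced by addition in $P$. Again $\beta\circ\mu$ is a third difference. Since $Y'$ is 2-connected, the Hurewicz theorem shows that $\tilde E_4(Y')\to H_4(Y')$ is onto. So $\beta$ is trivial on $\mu_*H_4(Y')$.

A 4-chain of $Y'$ has the form
\[
x\,e_2\otimes e_1\otimes e_1+x'\,e_1\otimes e_2\otimes e_1+x''\,e_1\otimes e_1\otimes e_2 .
\]
It is a cycle exactly when $r(x-x')+sx''=0$. Its image under $\mu$ is $(x+x')\,e_3\otimes e_1$. Hence
\begin{equation}\label{image}
\mu_*H_4(Y')\ \text{ is generated by }\ 2\,e_3\otimes e_1\ \text{ and }\ (s/g)\,e_3\otimes e_1 .
\end{equation}
Thus the order of $\beta(e_3\otimes e_1)$ divides each of $2$, $s/g$ and $g$.
\end{proof}

\begin{proposition}\label{formula}
There are $\theta\in\Qb^\times$ and $\omega\in H^4(G/\eps;\Qb^\times)$ such that
\[
\alpha(M,f)=\theta^{\sigma(M)}\,\langle\bar f^*\omega,[M]\rangle ,
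\]
where $\bar f\in H^1(M;G/\eps)$ is induced by $f$.
\end{proposition}

\begin{proof}
If $\eps=1$, this follows from $\Omega^{SO}_4(BG)=\Z\oplus H_4(G)$. So let $|C|=r=2m$. Since $\Qb^\times$ is divisible, a class $\omega$ is the same as a character of $H_4(G/\eps)$. We treat the summands of \eqref{split} one at a time.

If $S$ is empty, Lem.~\ref{cyclic} shows that $\alpha_S=\theta^\sigma$ for some $\theta$. The signature vanishes on all other summands. If $|S|\geq3$ then $\alpha_S=1$. If $|S|=2$, then $\alpha_S$ factors through $H_4(Y_S)$ by Lem.~\ref{second}.

It remains to treat $Y_S=B\Z/s$. For $r=2$ this summand vanishes, so let $r\geq4$. Since $E_2=0$, the Atiyah--Hirzebruch spectral sequence for $\tilde E_4(B\Z/s)$ has only the terms $E_3\otimes H_1(\Z/s)$ and $E_1\otimes H_3(\Z/s)$.

Give $L_r$ and $S^1$ the $C$-structures obtained by shifting a bounding spin structure by the standard class in $H^1(-;C)$. The circle generates $E_1$. The lens space generates $E_3$, by Lem.~\ref{cyclic}, since it maps to $2e_3\in H_3(\Z/m)$. Hence $\tilde E_4(B\Z/s)$ is generated by the reduced classes of
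\[
X_1=L_r\times S^1\qquad\text{and}\qquad X_2=S^1\times L_s,
\]
where the second factor carries the map to $B\Z/s$. Before the shift, the first factor bounds. So, with $P=C$ and $P'=\Z/s$, we have $\alpha_S(X_1)=\beta(e_3\otimes e_1)$ and $\alpha_S(X_2)=\beta(e_1\otimes e_3)$.

The matching summand of $H_4(G/\eps)$ is the direct sum of two cyclic groups of order $\gcd(m,s)$. The class $X_1$ maps to twice the generator of the first, and $X_2$ maps to the generator of the second. We define $\omega$ on these two generators using Lem.~\ref{second}.
\begin{itemize}
\item If $\alpha_S(X_j)=1$, send the corresponding generator to $1$.
\item If $\alpha_S(X_2)=-1$, then $s$ is even, and we send the second generator to $-1$.
\item If $\alpha_S(X_1)=-1$, then $2r$ divides $s$. Also $E_3\neq0$, so $m\geq4$. Thus 4 divides $\gcd(m,s)$, and we send the first generator to $\sqrt{-1}$.
\end{itemize}
The resulting character agrees with $\alpha_S$ on $X_1$ and $X_2$.
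\end{proof}

\subsection{The algorithm}

\begin{Theorem}\label{easythm}
If a gauge datum $(G,\alpha)$ of dimension $n\geq4$ is quadratic, then $Z_{G,\alpha}$ can be evaluated in polynomial time.
\end{Theorem}

\begin{proof}
For $n=4$ use Prop.~\ref{formula}. The signature is computed by linear algebra over $\Q$. So in every dimension it remains to sum $\varphi(\bar f)=\langle\bar f^*\omega,[M]\rangle$ over all configurations $f$.

Fix a group cocycle for $\omega$ with values in a finite group of roots of unity. Given a simplicial cocycle for $\bar f$, the number $\varphi(\bar f)$ is a product with one factor for each top simplex. Cohomology groups with fixed finite coefficients, and the maps between them, are computed by linear algebra.

If $\eps=1$, we are summing a function with trivial third differences over $H^1(M;G)$. Lem.~\ref{gauss} applies.

If $\eps\neq1$, let $B\colon H^1(M;G/\eps)\to H^2(M;\Z/2)$ be the Bockstein homomorphism of $G\to G/\eps$. By Rem.~\ref{fake}, the map $f\mapsto\bar f$ has image $B^{-1}(w_2(M))$, and its non-empty fibres have $|H^1(M;\Z/2)|$ elements. The class $w_2(M)$ is found by solving Wu's equations $w_2\cup x=x\cup x$, for $x$ in a basis of $H^2(M;\Z/2)$.

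If $B^{-1}(w_2(M))$ is empty, the sum is zero. Otherwise it is a coset of $\ker B$, which is the image of $H^1(M;G)$. Hence $\varphi$ has trivial third differences on this coset, and Lem.~\ref{gauss} applies again.
\end{proof}

\section{The dichotomy}\label{dich}

\subsection{Semisimple TQFTs in (3+1)D}

By Thm.~\ref{reutter} and Prop.~\ref{present}, every semisimple TQFT is given on closed connected 4-manifolds by a finite sum
\begin{equation}\label{sum}
Z(M)=\sum_i\lambda_i^{\chi(M)}\,Z_{G_i,\alpha_i}(M),\qquad\lambda_i\in\Qb^\times .
\end{equation}
We must still rule out cancellation between hard summands.

\begin{lemma}\label{summand}
For any invariant of the form \eqref{sum}, evaluating each $Z_{G_i,\alpha_i}$ reduces to evaluating $Z$.
\end{lemma}

\begin{proof}
Write the $i$-th term as $c_iz_i(M)$, where $c_i=\lambda_i^2/|G_i|$ is its value on $S^4$. Then $z_i$ is a homomorphism from the connected sum monoid to $(\Qb,\times)$. Moreover $z_i(S^1\times S^3)=1/c_i$, so $z_i=z_j$ implies $c_i=c_j$. Collecting equal terms, we obtain $Z=\sum_lc'_lz_l$, with distinct $z_l$ and non-zero $c'_l$.

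Distinct characters of a monoid are linearly independent. So there are fixed manifolds $N_j$ for which the matrix $(c'_lz_l(N_j))$ is invertible. The numbers $Z(M\#N_j)=\sum_lc'_lz_l(N_j)z_l(M)$ then determine every $z_l(M)$.
\end{proof}

\begin{Theorem}[The dichotomy for (3+1)D TQFTs]\label{main}
Let $Z$ be a semisimple oriented 4-dimensional TQFT over $\Qb$, written in the form \eqref{sum}. If every $(G_i,\alpha_i)$ is quadratic, then $Z$ can be evaluated on triangulated closed 4-manifolds in polynomial time. Otherwise, evaluating $Z$ is $\#P$-hard.
\end{Theorem}

\begin{proof}
The first assertion follows from Thm.~\ref{easythm}. The second follows from Thm.~\ref{hardthm} and Lem.~\ref{summand}.
\end{proof}

\begin{remark}[A numerical test for hardness]
Let $\dim Z(S^3)=1$. Prop.~\ref{present} gives $|G|=Z(S^2\times S^2)/Z(S^4)^2$. It also shows that $\dim Z(S^2\times S^1)=Z(S^2\times T^2)$ is the number of conjugacy classes of $G$, since every configuration extends over $D^3\times T^2$. So $Z$ is $\#P$-hard whenever these two numbers differ.
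\end{remark}

\subsection{Example: Dijkgraaf--Witten theories}

Thms.~\ref{hardthm} and \ref{easythm} give a dichotomy for Dijkgraaf--Witten invariants in every dimension $n\geq4$. In dimension 4 we can list the easy cases. For even $r$ and $a\in H^1(M;\Z/r)$, let $\bar a$ be the reduction of $a$ mod 2. Let $y(a)\in H^2(M;\Z/2)$ be the reduction of the integral Bockstein of $a$.

\begin{proposition}\label{list}
Let $G=\prod_i\Z/r_i$, where the $r_i$ are prime powers, and let $a_i$ be the coordinate classes. A class $\omega\in H^4(G;\Qb^\times)$ gives a quadratic datum if, and only if, it is a product, possibly empty, of classes
\[
(-1)^{\bar a_i\cup y(a_i)\cup\bar a_j},\qquad\text{where $r_i$ is even and $2r_i$ divides $r_j$.}
\]
\end{proposition}

\begin{proof}
The displayed class comes from $B\Z/r_i\wedge B\Z/r_j$. It takes the value $-1$ on $e_3\otimes e_1$ and $1$ on $e_1\otimes e_3$.

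Suppose $\omega$ is quadratic, and decompose it by \eqref{split}. Its components with $|S|\leq1$ vanish, because $H_4(\Z/r_i)=0$. Those with $|S|\geq3$ are trivial. Those with $|S|=2$ have the stated form by Lem.~\ref{second}.

Conversely, \eqref{image} and its mirror image show that each displayed class is additive in $a_i$ and in $a_j$. So its third differences are trivial.
\end{proof}

\begin{example}[An easy twisted theory]
Let $G=\Z/2\times\Z/4$ and $\omega=(-1)^{a^3\bar b}$. The twist is non-trivial on $\mathbb{RP}^3\times S^1$. Its additivity in $a$ can also be checked by hand. We have $(a+a')^3-a^3-a'^3=Sq^1(aa')$, and $Sq^1\bar b=0$ because $\bar b$ lifts to $\Z/4$. The error term is thus $Sq^1(aa'\bar b)$, which vanishes on oriented 4-manifolds. The same formula for the group $\Z/2\times\Z/2$ gives a $\#P$-hard theory.
\end{example}

\begin{example}[Hardness that is not seen in 2+1D]\label{circle}
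Let $G=\Z/p\times\Z/p$ and $\omega=\exp\big(\frac{2\pi i}p\,a\cup b\cup Bb\big)$, where $B$ is the mod $p$ Bockstein. This class is non-trivial on $S^1\times L_p$, so the theory is $\#P$-hard by Prop.~\ref{list}. On $N\times S^1$, fix the two holonomies around the circle. The exponent then becomes a linear combination of $b\cup Bb$ and $a\cup Bb$, evaluated on $N$. So $Z(N\times S^1)$ is a sum of $p^2$ Gauss sums, and is computable in polynomial time.
\end{example}

\subsection{Yetter's invariant and ground state degeneracy}

Let $\Gc$ be a finite crossed module, with classifying space $B_\Gc$. Put $\pi=\pi_1(B_\Gc)$ and $A=\pi_2(B_\Gc)$, and let $\kappa\in H^3(\pi;A)$ be the Postnikov class. Yetter's invariant $Y_\Gc(M)$ is the homotopy cardinality of the space of maps $M\to B_\Gc$; see \cite{FMP}. Fibring this space over the space of maps $M\to B\pi$ gives, for connected $M$,
\begin{equation}\label{yetter}
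Y_\Gc(M)=\frac1{|\pi|}\sum_{\substack{f\colon\pi_1M\to\pi\\ f^*\kappa=0}}\frac{|H^2(M;A_f)|\,|H^0(M;A_f)|}{|H^1(M;A_f)|}.
\end{equation}
By \cite{BCKMM}, the ground state degeneracy of the higher Kitaev model on $M$ is the number of homotopy classes of maps $M\to B_\Gc$. This number equals $Y_\Gc(M\times S^1)$.

Call $\Gc$ \emph{primitive} if $\pi$ is abelian, $\pi$ acts trivially on $A$, and the pullback of $\kappa$ under addition $\pi\times\pi\to\pi$ is the sum of its pullbacks under the two projections.

\begin{Theorem}
Fix $n\geq4$. If $\Gc$ is primitive, then Yetter's invariant and the ground state degeneracy can be evaluated on closed $n$-manifolds in polynomial time. Otherwise both problems are $\#P$-hard.
\end{Theorem}

\begin{proof}
If $\Gc$ is primitive, then $f\mapsto f^*\kappa$ is a homomorphism $H^1(M;\pi)\to H^3(M;A)$. So \eqref{yetter} is computed by linear algebra, both for $M$ and for $M\times S^1$.

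Suppose $\Gc$ is not primitive, and first let $\dim M=4$. We use the familiar duality between 2-form and 1-form gauge fields; cf.\ \cite{KT}. Let $\hat A$ be the character group of $A$. Poincar\'e duality makes $H^j(M;A_f)$ dual to $H^{4-j}(M;\hat A_f)$. The alternating product of the orders of the groups $H^j(M;A_f)$ is $|A|^{\chi(M)}$. So, by orthogonality of characters, \eqref{yetter} becomes
\[
Y_\Gc(M)=\frac{|A|^{\chi(M)}}{|\pi|}\sum_f\frac1{|H^0(M;\hat A_f)|}\sum_{c\in H^1(M;\hat A_f)}\langle c\cup f^*\kappa,[M]\rangle=|A|^{\chi(M)}Z_{G,\alpha}(M).
\]
Here $(G,\alpha)$ is the Dijkgraaf--Witten datum with $G=\hat A\rtimes\pi$ and class $c\cup\kappa$.

We claim that this datum is not quadratic. This is clear unless $\pi$ is abelian and acts trivially. In that case, let $\kappa'\in H^3(\pi\times\pi;A)$ be the non-zero class measuring the failure of additivity of $\kappa$. By the K\"unneth formula, $c\cup\kappa'$ is non-zero in $H^4(\hat A\times\pi\times\pi;\Qb^\times)$. Every 4-dimensional integral homology class is represented by a closed oriented manifold, so $c\cup\kappa'$ is non-trivial on such a manifold. Its value there is a third difference of $\alpha$, which proves the claim.

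Now, for $j\geq0$, the invariant $M\mapsto Y_\Gc(M\times T^j)$ of connected 4-manifolds is the sum of the invariants \eqref{yetter} of the components of $\mathrm{Map}(T^j,B_\Gc)$. These components are 2-types with finite homotopy groups, so the sum has the form \eqref{sum}. The component of the constant maps retracts onto $B_\Gc$. Primitivity passes to retracts, by naturality of the Postnikov class, so that component is not primitive. By Lem.~\ref{summand} and Thm.~\ref{hardthm}, evaluating $Y_\Gc(M\times T^j)$ is $\#P$-hard. Take $j=n-4$ for Yetter's invariant, and $j=n-3$ for the ground state degeneracy.
\end{proof}

\begin{remark}
We have not treated non-semisimple TQFTs, general TQFTs in dimensions above four, or approximate evaluation.
\end{remark}

\end{document}
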